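# Constraints on energy-dependent Shapiro delays from causality and short gamma-ray bursts

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the Parametrised Post-Newtonian parameter $\gamma$ depends on photon energy, the Weak Equivalence Principle is violated and Shapiro delays become dispersive. Gamma-ray burst lags currently limit the change in $\gamma$ between 25–60 keV and $>325$ keV to $2.1\times10^{-15}$ at $1\sigma$. We derive a much stronger bound for causal theories. In these, dispersion is accompanied by absorption somewhere in the spectrum. Since the cosmological potential takes both signs, absorption along some rays implies gain along others, and the gain amplifies vacuum fluctuations. Requiring that this radiation not exceed the critical density gives $|\Delta\gamma|<10^{-27}$ between the same channels, for any form of the energy dependence. This assumes linear propagation with no large exotic absorption between $10^{-9}$ and $10^{20}$ eV, and allows order-unity violations outside that window. Ending the window at 1 PeV gives about $10^{-18}$. Without assuming causality, we also use two short bursts to obtain $|\Delta\gamma|<3.3\times10^{-16}$ at 68% confidence between 25–50 keV and 100–350 keV, against $1.19\times10^{-15}$ previously for the corresponding channels. This limit needs no model of the intrinsic lags or of the monopole of the delay.

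## I. Introduction

Light crossing a gravitational potential is delayed by an amount proportional to $1+\gamma$, where $\gamma$ is the Parametrised Post-Newtonian (PPN) curvature parameter [1]. The Weak Equivalence Principle (WEP) requires $\gamma$ to be the same for all photons. The near-simultaneous arrival of photons of different energies from a distant transient therefore limits the difference $\Delta\gamma$ between them.

For cosmological sources the relevant potential is a fluctuation about the mean, and the delay may have either sign [2,3]. Its sky average has a divergent variance, although its angular variations are finite [4]. Bartlett et al. [5], hereafter B21, modelled these variations using a reconstructed density field and fitted them to BATSE spectral lags. They obtained $1\sigma$ constraints of $2.1\times10^{-15}$ between channel 1 (25–60 keV) and channel 4 ($>325$ keV), and $1.19\times10^{-15}$ between channel 1 and channel 3 (110–325 keV). To our knowledge these remain the tightest limits at these energies that use the fluctuating potential. Later work has concentrated on fast radio bursts (FRBs) [6,7].

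The indefinite sign of the potential is usually seen as an obstacle. Here we use it to constrain $\Delta\gamma$. Causality ties dispersion to absorption [8], and reversing the sign of the potential turns that absorption into gain. A medium with gain emits spontaneously [9]. The cosmic energy density therefore limits the gain, even at frequencies where nothing has been observed, and so limits the dispersion. The resulting bound is twelve orders of magnitude below that of B21 for our fiducial assumptions.

Because these assumptions go beyond those of B21, we also derive a timing limit that does not need them. It improves on their channel 3–1 constraint by a factor of 3.6. Both calculations are analytic and use only published inputs.

Section II sets out the model and bounds the variance of the delay from below. Section III lists the observational inputs and Section IV contains the derivations. We give the constraints in Section V, examine their assumptions and relation to earlier work in Section VI, and conclude in Section VII. We set $c=\hbar=1$.

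## II. Time delays with an energy-dependent $\gamma$

### A. Equivalence principle violation

We use the metric of B21,

$$
ds^2=-(1+2\delta\phi)\,dt^2+a^2(1-2\gamma\,\delta\phi)\,d\mathbf r^2, \tag{1}
$$

with $a=1$ today, and work to first order in $\delta\phi$. The comoving speed of light in conformal time is $1+(1+\gamma)\delta\phi$. Intervals of conformal and proper time coincide at the observer, so the observed delay along a ray of comoving length $R$ is $(1+\gamma)t_{\rm grav}$, where

$$
t_{\rm grav}=-\int_0^R dr\,\delta\phi=-\int_0^R dr\,g(r)\,\Phi(r\hat{\mathbf n}). \tag{2}
$$

Here $\Phi$ is the potential during matter domination and $g=D/a$, with the growth factor normalised to $D=a$ in that era. This is the weight used in Ref. [10]. B21 use $D$ in place of $g$, and we return to this difference in Section VI A.

To describe dispersion we need the phase of the wave. The potential multiplies a component $e^{-iEt}$, of observed energy $E$, by $e^{i\Theta}$, with

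$$
\Theta(E)=-E\int_0^R dr\,\delta\phi\,\big[1+\tilde\gamma(E,r)\big]. \tag{3}
$$

The function $\tilde\gamma$ may be complex. Its dependence on $r$ allows for the redshifting of the photon. Arrival times are given by $\partial_E{\rm Re}\,\Theta$, so timing experiments measure $\gamma=\partial_E(E\,{\rm Re}\,\tilde\gamma)$.

We average $\gamma$ over channel $i$, of width $w_i$, with a continuously differentiable weight $W_i\ge0$. The weight has unit integral, vanishes outside the channel, and obeys $|W_i''|\le40/w_i^3$. A $\sin^2$ profile is an example. We take channel 4 to be 325–1000 keV, so the two channels lie between $E_a=25$ keV and $E_b=1$ MeV. With $W=W_4-W_1$, the lag is

$$
\Delta t_{41}=-\int_0^R dr\,\delta\phi\,\Delta\gamma_{41},\qquad \Delta\gamma_{41}=\int dE\,W\gamma. \tag{4}
$$

B21 treat $\Delta\gamma_{41}$ as constant along the ray. In that case $|\Delta\gamma_{41}|=\|\Delta t_{41}\|/\|t_{\rm grav}\|$, where $\|\cdot\|$ is the root mean square over rays. Our causal bound applies to this ratio whether or not $\Delta\gamma_{41}$ is constant.

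### B. Variance of the time delay

We treat $\Phi$ as an isotropic Gaussian field with dimensionless spectrum $A\,(k/k_p)^{n_s-1}T^2(k)$, where $A=9A_s/25$ and $T$ is the transfer function. For the parameters of Section III, $g\ge g_0=0.78$ and

$$
(k/k_p)^{n_s-1}T^2(k)\ge(1+kL)e^{-kL},\qquad L=200\ {\rm Mpc}. \tag{5}
$$

With the smooth transfer function of Ref. [11], the left side at $k=(1,3,5,10,20)\times10^{-3}\,{\rm Mpc}^{-1}$ is $1.11,\ 0.93,\ 0.78,\ 0.50,\ 0.20$. The right side is $0.98,\ 0.88,\ 0.74,\ 0.41,\ 0.09$, and thereafter falls exponentially while $T^2$ falls roughly as a power.

We can thus write $\Phi$ as the sum of a field with spectrum $A(1+kL)e^{-kL}$ and an independent remainder. Dropping the remainder only lowers variances. The correlation function of the retained field satisfies

$$
\xi(0)-\xi(r)=A\int\frac{dk}{k}(1+kL)e^{-kL}\Big(1-\frac{\sin kr}{kr}\Big)=\frac A2\ln\Big(1+\frac{r^2}{L^2}\Big). \tag{6}
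$$

Let $P$ denote the average over a closed group of rotations about the observer. It is an orthogonal projection that commutes with the covariance, so $P\Phi$ and $(1-P)\Phi$ are independent. The second of these contributes to $t_{\rm grav}$ a variance

$$
V=\int_0^R\!\!\int_0^R dr\,dr'\,g(r)g(r')\,\big\langle\xi(|r-r'|)-\xi(|r\hat{\mathbf n}-r'\hat{\mathbf n}'|)\big\rangle, \tag{7}
$$

where the average is over the rotated directions $\hat{\mathbf n}'$. The integrand is non-negative because $\xi$ is decreasing, so replacing $g$ by $g_0$ gives a lower bound.

For directions separated by an angle $\theta$, direct integration gives

$$
\begin{aligned}
&\int_0^1\!\!\int_0^1du\,du'\,\ln|u\hat{\mathbf n}-u'\hat{\mathbf n}'|=h(\theta)-\tfrac32,\\
&h(\theta)=(1-\cos\theta)\ln\!\big(2\sin\tfrac\theta2\big)+\tfrac12(\pi-\theta)\sin\theta .
\end{aligned}\tag{8}
$$

We insert Eq. (6) into Eq. (7) and drop $L$ in the logarithm containing $\hat{\mathbf n}'$, which lowers the result. In the other logarithm, $L$ reduces the double integral by at most $R\int_0^\infty\ln(1+L^2/x^2)\,dx=\pi LR$. Since $h(0)=0$,

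$$
V\ge Ag_0^2R^2\,\big\langle\max[\,h(\theta)-\pi L/R,\ 0\,]\big\rangle. \tag{9}
$$

For the full rotation group, $P\Phi$ is the monopole and $\langle h\rangle=\ln2-\tfrac14+\pi^2/16=1.060$. The anisotropic part of the delay therefore has a standard deviation of at least

$$
\sigma(R)=2.14\times10^{-5}\,R\,\sqrt{1.06-\pi L/R}. \tag{10}
$$

### C. Absorption and gain

The imaginary part of Eq. (3) multiplies the intensity by $e^{G}$, where

$$
G(E)=-2\,{\rm Im}\,\Theta=2E\int_0^R dr\,\delta\phi\ {\rm Im}\,\tilde\gamma. \tag{11}
$$

For the causal bound we consider rays with $R=1$ Gpc ($z\simeq0.24$), ending today at random positions and directions. We make four assumptions.

1. **Causality.** The function $\tilde\gamma$ is analytic and bounded in the upper half of the $E$ plane, with $\tilde\gamma(-E^*)=\tilde\gamma(E)^*$. This describes a real, retarded response with a finite front velocity. No value is assumed for the bound.
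2. **Transport within a window.** For $E_L\le E\le E_H$, propagation is linear in the radiation field. At each such energy, all attenuation other than Eq. (11) has optical depth $\tau\le\tau_0(E)$ on at least 90% of rays.
3. **Size of the violation outside the window.** At all other energies, $|{\rm Im}\,\tilde\gamma|\le M$. We take $M=1$, which allows violations of order unity.
4. **Cosmology.** The potential is Gaussian and is measured from its mean over the observable Universe. The mean radiation density does not exceed the critical density $\rho_c$.

We implement the last assumption by omitting modes with $k<H_0$ and equating ensemble and spatial averages. This lowers the bound in Eq. (9) by less than 1%, so $\|t_{\rm grav}\|\ge1.4\times10^{12}$ s. The correlation function of the potential remains positive at separations up to 1 Gpc.

## III. Observational data

We adopt $H_0=67.4\ {\rm km\,s^{-1}Mpc^{-1}}$, $\Omega_m=0.315$, $A_s=2.1\times10^{-9}$, $n_s=0.965$ and $k_p=0.05\ {\rm Mpc}^{-1}$ [12]. The critical density is then $\rho_c=3.7\times10^{-11}\ {\rm eV}^4$.

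For the attenuation we use the generous envelope

$$
\tau_0(E)=\begin{cases}10^3,&10^{-9}\ {\rm eV}\le E\le10^{11}\ {\rm eV},\\ 10^6,&10^{11}\ {\rm eV}<E\le10^{20}\ {\rm eV}.\end{cases} \tag{12}
$$

Known processes lie within it:

- Photoionisation reaches $\tau=10^3$ only for hydrogen columns above about $10^{20}\ {\rm cm}^{-2}$. Damped Lyman-$\alpha$ systems have $dN/dz=0.045\pm0.006$ locally [13] and intercept about 1% of our rays. Resonance lines reach this depth only over narrow velocity ranges.
- Free-free absorption at $10^{-9}$ eV reaches it only for emission measures of order $10^2\ {\rm pc\,cm^{-6}}$ in warm gas, which requires crossing a galaxy.
- Thomson scattering gives $\tau\sim10^{-3}$, and pair production gives $\tau<1$ below 100 GeV.
- At higher energies the pair-production cross section is at most $1.7\times10^{-25}\ {\rm cm}^2$. The target density is below $800\ {\rm cm}^{-3}$, so $\tau<5\times10^5$.

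For the timing limit we use short bursts, whose small lags [14] have also been exploited in tests of Lorentz invariance [15]. Table I lists the three that we considered. Each has a spectroscopic redshift and a published Swift lag between 25–50 keV and 100–350 keV. These bands closely match BATSE channels 1 and 3, so we call the corresponding parameter $\Delta\gamma_{31}$.

**Table I.** Lags $y$ with quoted errors $\varepsilon$ [16–18], redshifts [19], and the bound of Eq. (10).

| GRB | $z$ | $R$/Mpc | $(y\pm\varepsilon)$/ms | $\sigma/10^{12}$ s | $(\sigma/\varepsilon)/10^{15}$ |
|---|---|---|---|---|---|
| 051221A | 0.546 | 2100 | $0.8\pm0.5$ | 4.0 | 8.1 |
| 111117A | 2.211 | 5600 | $0.6\pm2.4$ | 12.0 | 5.0 |
| 130603B | 0.356 | 1440 | $-2.5\pm0.7$ | 2.5 | 3.6 |

We use the two bursts with the largest $\sigma/\varepsilon$. Their positions are $({\rm RA,Dec})=(328.71^\circ,16.89^\circ)$ and $(12.69^\circ,23.01^\circ)$ [16,17], which are $41.6^\circ$ apart.

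## IV. Methods

We first write the lag as an integral of the gain against a kernel, and then bound the kernel and the gain in turn. Section IV D derives the timing limit and is independent of these steps.

### A. Relating the delay to the gain

By assumption 1, $\Theta(E)/E$ is bounded and analytic in the upper half plane for every ray. It therefore obeys a once-subtracted Kramers–Kronig relation [8]. Using ${\rm Im}\,\Theta=-G/2$, this reads

$$
{\rm Re}\,\Theta(E)=c_0E-\frac E\pi\,{\rm P}\!\!\int_0^\infty dE'\,G(E')\Big[\frac1{E'^2-E^2}-\frac1{E'^2+\mu^2}\Big], \tag{13}
$$

where $c_0$ is a real constant and $\mu>0$ is a subtraction scale.

Integrating by parts gives $\Delta t_{41}=-\int W'\,{\rm Re}\,\Theta\,dE$. Terms linear in $E$ drop out because $\int W\,dE=0$. What remains is

$$
\begin{aligned}
\Delta t_{41}&=\int_0^\infty dE\,K(E)\,G(E),\\
K(E)&=\frac{H(E)+H(-E)}{2\pi},\qquad H(x)={\rm P}\!\!\int dE'\,\frac{W'(E')}{x-E'} .
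\end{aligned}\tag{14}
$$

Write $s(E)=\|G(E)\|$. The triangle inequality for the root mean square gives

$$
\|\Delta t_{41}\|\le\int_0^\infty dE\,|K(E)|\,s(E). \tag{15}
$$

### B. Bounding the kernel

Outside the two channels, another integration by parts yields

$$
K(E)=-\frac1\pi\int dE'\,W(E')\,\frac{E^2+E'^2}{(E^2-E'^2)^2}. \tag{16}
$$

For $E\le E_a/10$, the fraction lies between $0$ and $1.031/E_a^2$. For $E\ge10E_b$, it equals $E^{-2}(1+3x+5x^2+\dots)$ with $x=E'^2/E^2\le0.01$. The first term integrates to zero, and the rest lies between $0$ and $3.06E_b^2/E^4$. Since $W$ is a difference of two normalised weights,

$$
|K|\le\frac1{3E_a^2}\quad(E\le E_a/10),\qquad |K|\le\frac{E_b^2}{E^4}\quad(E\ge10E_b). \tag{17}
$$

To control $K$ near the channels, write $H=H_4-H_1$ with

$$
H_i(x)=\int_0^\infty\frac{W_i'(x-u)-W_i'(x+u)}{u}\,du.
$$

The integrand has magnitude at most $80/w_i^3$ and is non-zero on a range of length at most $w_i$. Hence $|H_i|\le80/w_i^2$ everywhere. At a distance $d$ from the channel, integration by parts also gives $|H_i|\le1/d^2$.

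Using the first bound within $w_i/10$ of the channel and the second elsewhere, we find $\int|H_i|\,dx\le116/w_i$. For $w_1=35$ keV and $w_4=675$ keV,

$$
\int_0^\infty|K|\,dE\le5.6\times10^{-4}\ {\rm eV}^{-1},\qquad \sup|K|\le2.1\times10^{-8}\ {\rm eV}^{-2}. \tag{18}
$$

### C. Bounding the gain

Outside the window we use assumption 3. The covariance of $\delta\phi$ between any two points on the ray is positive, so Eq. (11) implies $s\le2EM\|t_{\rm grav}\|$. With Eq. (17),

$$
\int_{\rm outside}|K|\,s\,dE\le M\,\|t_{\rm grav}\|\Big[\frac{E_L^2}{3E_a^2}+\frac{E_b^2}{E_H^2}\Big]. \tag{19}
$$

Inside the window we use the quantum limit on amplifier noise [9]. Let $l$ increase towards the observer, and let $\lambda=2E\,\delta\phi\,{\rm Im}\,\tilde\gamma$ be the gain per unit length. A thin layer changes a mode operator by $\hat a\to(1+\lambda\,dl/2)\hat a+\hat f$, where $\hat f$ is independent noise. Preserving $[\hat a,\hat a^\dagger]=1$ requires $[\hat f,\hat f^\dagger]=-\lambda\,dl$, and thus $\langle\hat f^\dagger\hat f\rangle\ge\max(\lambda,0)\,dl$.

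The photon occupation number therefore obeys

$$
\frac{dn}{dl}=(\lambda-\kappa)\,n+j,\qquad j\ge\max(\lambda,0),
$$

where $\kappa\ge0$ is the remaining opacity and $\tau=\int\kappa\,dl$. Even if the ray starts with no photons, it ends with

$$
n\ge e^{-\tau}\!\int_0^R\! dl\,\max(\lambda,0)\,e^{\int_l^R\lambda\,dl'}\ge e^{-\tau}\max\big(e^{G}-1,\,0\big). \tag{20}
$$

The last step uses $\int_0^R dl\,\lambda\,e^{\int_l^R\lambda\,dl'}=e^G-1$.

The sign of the potential now enters. At each energy $G$ is a Gaussian variable of zero mean, whatever the sign of ${\rm Im}\,\tilde\gamma$. Thus $G\ge s$ on more than 15% of rays. At most 10% of rays have $\tau>\tau_0$, so at least 5% have both $G\ge s$ and $\tau\le\tau_0$, however the two are correlated. It follows that $\langle n\rangle\ge e^{-\tau_0}(e^s-1)/20$.

The radiation density is $\pi^{-2}\int E^3\langle n\rangle\,dE$, so assumption 4 requires

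$$
\int_{E_L}^{E_H}dE\,E^3e^{-\tau_0}(e^{s}-1)\le20\pi^2\rho_c\equiv E_*^4,\qquad E_*<0.01\ {\rm eV}. \tag{21}
$$

To convert this into a bound on Eq. (15), we use

$$
s\le\nu(e^s-1)+\max(0,-\ln\nu),\qquad s\ge0,\ \nu>0.
$$

For $\nu\ge1$ this follows from $s\le e^s-1$. For $\nu<1$, the maximum of $s-\nu(e^s-1)$ is $-\ln\nu-1+\nu$. Choosing $\nu=e^{-\tau_0}(E/E_*)^3$ gives

$$
s\le\tau_0+\frac{E^3}{E_*^3}e^{-\tau_0}(e^s-1)+3\max\Big(0,\ln\frac{E_*}{E}\Big).
$$

The second term integrates to at most $E_*$ by Eq. (21), and the third to at most $3E_*$. Therefore

$$
\int_{E_L}^{E_H}|K|\,s\,dE\le\int_{E_L}^{E_H}|K|\,\tau_0\,dE+4E_*\sup|K|. \tag{22}
$$

No smoothness of $s(E)$ has been assumed, so this covers arbitrarily narrow resonances in $\tilde\gamma$.

### D. A confidence limit without a noise model

We now drop assumptions 1–3 and allow any zero point for the potential. As in B21, $\Delta\gamma_{31}$ is constant along the ray and the contributions to a measured lag add:

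$$
y_m=\Delta\gamma_{31}\,\delta t_m+B_m,\qquad m=1,2. \tag{23}
$$

Here $\delta t_m$ is the delay due to the anisotropic part of the field retained in Section II B. The term $B_m$ contains the intrinsic lag, the measurement error, the monopole and the remainder field. We assume only that the $B_m$ and $\varepsilon_m$ are independent of the $\delta t_m$. For the monopole and the remainder, this follows from Gaussianity. The $B_m$ may be biased, non-Gaussian and mutually correlated.

Let $C$ be the covariance of the $\delta t_m$. Then $\det C={\rm Var}(\delta t_1)\,{\rm Var}(\delta t_2|\delta t_1)$. For GRB 051221A, Eq. (10) gives ${\rm Var}(\delta t_1)\ge\sigma_1^2$ with $\sigma_1=4.0\times10^{12}$ s.

For the conditional variance, take $P$ to be the average over rotations by multiples of $90^\circ$ about the direction of that burst. The field $(1-P)\Phi$ is independent of both $\delta t_1$ and the monopole, so Eq. (9) bounds ${\rm Var}(\delta t_2|\delta t_1)$. The four rotations move the direction of GRB 111117A through $0^\circ$, $56.0^\circ$, $83.3^\circ$ and $56.0^\circ$. At these angles $h=0,\ 0.869,\ 1.089$ and $0.869$. With $\pi L/R=0.112$, the average in Eq. (9) is $0.62$. Thus ${\rm Var}(\delta t_2|\delta t_1)\ge\sigma_2^2$ with $\sigma_2=9.7\times10^{12}$ s.

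Define $Q=\sum_m y_m^2/\varepsilon_m^2$. Conditional on the $B_m$ and $\varepsilon_m$, the vector $(y_m/\varepsilon_m)$ is Gaussian with some mean and a covariance $\Sigma$ satisfying

$$
\sqrt{\det\Sigma}\ge\Delta\gamma_{31}^2\,\frac{\sigma_1\sigma_2}{\varepsilon_1\varepsilon_2}.
$$

The event $Q\le q$ is a disc of area $\pi q$. Among sets of that area, the most probable is the ellipse on which the density is highest. Its probability is $1-\exp[-q/(2\sqrt{\det\Sigma})]$. This argument is a case of the inequalities of Anderson and Okamoto [20].

The bound does not involve the $B_m$, so it survives averaging over them. Setting it equal to $\alpha$ shows that

$$
\Delta\gamma_{31}^2\le\frac{Q\,\varepsilon_1\varepsilon_2}{-2\ln(1-\alpha)\,\sigma_1\sigma_2} \tag{24}
$$

holds with probability at least $1-\alpha$. The quoted errors serve only as weights and need not be accurate.

## V. Results

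We first evaluate Eq. (22) using Eqs. (12), (17) and (18). Energies below $10^{11}$ eV contribute at most $0.56\ {\rm eV}^{-1}$ to the first term, and higher energies less than $10^{-15}\ {\rm eV}^{-1}$. The second term is below $10^{-9}\ {\rm eV}^{-1}$. The whole window can thus produce a root mean square lag of at most $3.8\times10^{-16}$ s.

Dividing by $\|t_{\rm grav}\|\ge1.4\times10^{12}$ s and adding Eq. (19), we obtain our main result:

$$
\boxed{\;|\Delta\gamma_{41}|\le3\times10^{-28}+M\left[\frac13\Big(\frac{E_L}{25\ {\rm keV}}\Big)^2+\Big(\frac{1\ {\rm MeV}}{E_H}\Big)^2\right].\;} \tag{25}
$$

It holds for any window with $10^{-9}\ {\rm eV}\le E_L\le2.5$ keV and $10\ {\rm MeV}\le E_H\le10^{20}$ eV. It is a strict consequence of assumptions 1–4 and carries no confidence level.

Table II gives examples. The first row is our fiducial result. The second covers only energies at which astronomical photons have been detected [21].

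**Table II.** The bound of Eq. (25) for $M=1$. B21 find $2.1\times10^{-15}$ at $1\sigma$.

| $E_L$/eV | $E_H$/eV | Upper bound on $\lvert\Delta\gamma_{41}\rvert$ |
|---|---|---|
| $10^{-9}$ | $10^{20}$ | $1\times10^{-27}$ |
| $10^{-7}$ | $10^{15}$ | $1.1\times10^{-18}$ |
| $10^{-4}$ | $10^{14}$ | $1.1\times10^{-16}$ |

The dependence on $E_H$ cannot be improved under these assumptions. Suppose ${\rm Im}\,\tilde\gamma$ is a smooth bump of height $M$ on $[E_H,2E_H]$ and vanishes at other positive energies. There is then no gain in the window, and Eq. (16) gives $|\Delta\gamma_{41}|$ of order $M(E_b/E_H)^2$.

For the two short bursts, $Q=2.62$, and Eq. (24) gives

$$
|\Delta\gamma_{31}|<3.3\times10^{-16}\ \ (68.3\%),\qquad |\Delta\gamma_{31}|<8.9\times10^{-16}\ \ (95\%). \tag{26}
$$

Even the 95% limit lies below the $1\sigma$ value of $1.19\times10^{-15}$ found by B21, although theirs is a posterior half-width and ours a frequentist limit. The Swift bands do not cover channel 4, so our improvement on $\Delta\gamma_{41}$ itself does rely on assumptions 1–4.

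## VI. Discussion

### A. Systematic uncertainties

Equation (25) is insensitive to the astrophysical inputs. Raising $\tau_0$ to $10^6$ at all energies increases its first term only to $3\times10^{-25}$. Reducing the spontaneous emission by a factor $e^{100}$ is equivalent to adding 100 to $\tau_0$.

The theoretical assumptions matter more, and a theory can evade the bound in four ways.

- Its response may be acausal, or have no limiting signal speed.
- Its gain may saturate before the radiation reaches the critical density, violating linearity.
- Its vacuum may absorb strongly even at $\delta\phi=0$, and so mask the gain. A super-horizon offset large enough to give the potential one sign everywhere would act in the same way. The masking must be extreme: to allow $\Delta\gamma_{41}\sim10^{-15}$ through the unobserved band at 10–200 eV, Eqs. (17) and (22) require $\tau_0\gtrsim10^{19}$ there.
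- Its response may not take the local form of Eq. (3). Vacuum polarisation in curved spacetime is an example. It depends on the curvature along the ray and does not obey the usual dispersion relation [22].

Assumption 1 also excludes a pole $\tilde\gamma\propto E^{-2}$. The FRB constraint of Ref. [6] limits such a term to order $10^{-32}$ at 25 keV.

Equation (26) assumes that the bursts were selected independently of their lags. We ranked them by $\sigma/\varepsilon$, but Table I is not a complete census, and the omitted burst has a significant lag. Allowing for a free choice among the three possible pairs replaces $\alpha$ by $\alpha/3$ and weakens the 68% limit to $6.0\times10^{-16}$.

Part of the improvement in Eq. (26) comes from the weight in Eq. (2). If we instead adopt the weight of B21, we may replace $g_0$ by the value of $D$ at each source, which exceeds $0.58$ and $0.30$ respectively. This crude bound gives $6.1\times10^{-16}$. The same change affects the first term of Eq. (25) by less than 25%.

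### B. Comparison with the literature

Nusser [2] introduced the variance of the cosmological delay as a measure of sensitivity. Minazzoli et al. [3] showed that summing over a subset of masses gives no lower bound on the delay. Equations (9) and (24) supply a probabilistic substitute, since independent Gaussian components can be discarded conservatively.

Reischke and Hagstotz [6] used the covariance of the delays of twelve localised FRBs to reach $\Delta\gamma\sim10^{-13}$. Hashimoto et al. [7] used the uncertainties of FRB dispersion measures. They quote $\log_{10}\Delta\gamma<-17.4$ with the root mean square delay, and $-20.8$ with a delay attributed to the mean density. These results concern GHz photons. Equation (25) is numerically stronger for the fiducial window, but does not replace them in that band.

The ingredients of our causal argument are established. Dispersion relations have been used to compute gamma-ray delays from ordinary absorption [23] and to constrain a refractive index due to dark matter [24]. Analyticity of the Shapiro phase underlies the causality bounds of Camanho et al. [25], and the noise limit is due to Haus and Mullen and to Caves [9]. We are not aware of earlier work that combines the two signs of the cosmological potential with this noise limit to bound $\Delta\gamma$.

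### C. Further applications

The derivation of Eq. (25) carries over to other channels. Replacing channel 4 by 0.1–1 GeV, for example, gives a bound of about $10^{-22}$ for the fiducial window. It also applies to any local, causal refractive index proportional to a zero-mean cosmological field.

The argument of Section IV D extends to $N$ bursts, with ellipsoids in place of ellipses. A uniform catalogue of short-burst lags above 325 keV would extend the timing limit to $\Delta\gamma_{41}$ and remove the dependence on selection.

## VII. Conclusions

In a causal theory, an energy-dependent Shapiro delay implies absorption where the potential has one sign and amplification where it has the other. The critical density limits this amplification, so the variation of $\gamma$ across the gamma-ray band must come almost entirely from energies at which the model ceases to apply. Under assumptions 1–4, with a window from $10^{-9}$ to $10^{20}$ eV, we find $|\Delta\gamma_{41}|<10^{-27}$, compared with the previous $2.1\times10^{-15}$.

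Without assuming causality, two short bursts give $|\Delta\gamma_{31}|<3.3\times10^{-16}$ at 68% confidence. This limit holds for any monopole and any distribution of intrinsic lags that is independent of the anisotropic potential.
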